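\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oneT}{\mathbf{1}^{\top}}
\newcommand{\MMark}{\mathbb{M}\mathbf{ark}}
\newcommand{\CMark}{\mathbb{C}\mathbf{Mark}}
\newcommand{\LLinRel}{\mathbb{L}\mathbf{inRel}}
\newcommand{\dyn}{\blacksquare_{+}}
\newcommand{\st}{\blacksquare_{0}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Coarse-graining is complete for open Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

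\begin{abstract}
Black-boxing sends an open Markov process to the relation it imposes on the probabilities and flows at its inputs and outputs. Baez and Courser proved that steady state black-boxing is a symmetric monoidal double functor, and is thus compatible with coarse-graining. Here we extend their theorem to time-dependent behavior, to input and output maps that need not be injective, and to stochastic coarse-grainings. We then prove a converse. Two open Markov processes have the same time-dependent black-boxing if and only if they are joined by a chain of forward and backward lumpings. If both have at most $n$ interior states, the chain can be chosen so that each of its members has at most $40n$, whereas the known methods for weighted automata give only an exponential bound. This is optimal up to the constant: examples built from projective planes require $(2-o(1))n$ interior states.
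\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An `open Markov process' is a continuous-time Markov chain on a finite set in which some states, the inputs and outputs, exchange probability with the outside world. The other states form its `interior'. Here are two examples with input $a$ and output $z$, drawn as graphs labeled by transition rates:
\[
\xymatrix{ a \ar[r]^1 & x \ar[r]^1 & y \ar[r]^2 & z }
\qquad\qquad
\xymatrix{ a \ar[r]^1 & x' \ar[r]^2 & y' \ar[r]^1 & z. }
\]
Suppose the interiors are initially empty. Then no experiment at $a$ and $z$ can tell these processes apart, since in both the time spent in the interior has density $2(e^{-t}-e^{-2t})$. Neither arises from the other by identifying states. However, both arise in that way from a third process:
\[
\xymatrix@R=1.2em{ & & u_2 \ar[dr]^1 \\ a \ar[r]^1 & u_1 \ar[ur]^1 \ar[rr]_1 & & u_3 \ar[r]^2 & z. }
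\]
Identifying $u_1$ with $u_2$ gives the first. This is a `forward lumping': the two states have the same total rate into each other block. Identifying $u_2$ with $u_3$ gives the second. This is a `backward lumping': if the two states are equally likely at one time, they stay so. We shall see that these two operations account for every coincidence of external behavior.

Our starting point is the work of Baez and Courser \cite{BC}. They built a symmetric monoidal double category $\MMark$ whose horizontal 1-cells are open Markov processes and whose 2-morphisms include the forward lumpings. Their main theorem \cite[Thm.\ 5.5]{BC} gives a symmetric monoidal double functor, `black-boxing', from $\MMark$ to a double category $\LLinRel$ of linear relations. That theorem concerns steady states only. It requires the input and output maps to be injective, and the coarse-grainings to be functions forming pullback squares. It also goes in just one direction: a coarse-graining gives a square of linear relations, but nothing is said about which squares arise.

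We remove these restrictions by constructing a double category $\CMark$ with:
\begin{enumerate}
\item finite sets as objects,
\item stochastic operators as vertical 1-morphisms,
\item open Markov processes with arbitrary input and output maps, and a `capacity' at each state, as horizontal 1-cells,
\item pairs of nonnegative operators intertwining such processes as 2-morphisms.
\end{enumerate}
It contains $\MMark$, and both steady state and time-dependent black-boxing are symmetric monoidal double functors on it.

The paper is organized as follows. Sections \ref{sec:processes} and \ref{sec:morphisms} introduce the processes and their morphisms, and Section \ref{sec:double} assembles them into $\CMark$. In Section \ref{sec:black} we construct the black-boxing double functors (Thm.\ \ref{thm:functor}) and lift squares of linear relations back to 2-morphisms. Section \ref{sec:positive} contains the hardest step, which connects any two positive linear systems with the same response through systems of linear size. In Section \ref{sec:converse} we deduce our main result, Thm.\ \ref{thm:main}. It says in particular that processes with the same time-dependent black-boxing and at most $n$ interior states are joined by lumpings through processes with at most $40n$ interior states, and that $2n-6n^{3/4}$ can be necessary. We do not determine the best constant, and we do not bound the length of the chain. Section \ref{sec:steady} gives a converse for the original steady state functor.

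Some comparison with earlier work is in order. Steady state black-boxing as a functor between categories, where injectivity is not needed, is due to Baez, Fong and Pollard \cite{BFP,BP}, and our proof that composition is preserved follows \cite{BP,BC}. Hansen and Shulman \cite{HS} supplied the bicategorical version conjectured in \cite{BC}. For later work on double categories of open systems see \cite{Baez,Courser,TwoSided}. Backward lumpings are a weighted form of exact lumpability \cite{Buchholz}, studied by Rogers and Pitman \cite{RP}.

The closest precedents for our converse are in automata theory. B\'eal, Lombardy and Sakarovitch \cite{BLS1,BLS2} showed that, over several semirings, equivalent weighted automata are joined by intertwining matrices, and that these decompose into analogues of our two kinds of lumping. Sokolova and Woracek \cite{SW} proved that such matrices exist over the nonnegative reals. We adapt their argument in Lemma \ref{lem:lifting}. These methods would already give a chain of lumpings, but one passing through a process whose states are the extreme rays of a cone in $\R^{2n}$, and the resulting bound on its size is exponential. The linear bound needs a different argument. We split off a small multiple of an auxiliary process, use it as a catalyst to shift a little weight from one process to the other, return it, and repeat. The use of small conjugations and connectedness here is inspired by the path methods of Kim and Roush in symbolic dynamics \cite{BKR}.

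\subsection*{Notation and Terminology}

Double categories are pseudo double categories, and their symmetric monoidal structures are as in \cite{Shulman,HS}. A 2-morphism is \define{globular} if its two vertical sides are identities. A \define{chain} is a finite sequence of arrows, each pointing in either direction.

Inequalities between matrices are entrywise, and $b>0$ means that every entry is positive. We write $e_x$ for basis vectors and $\one$ for a column of ones. A square matrix is \define{Metzler} if its off-diagonal entries are nonnegative. A matrix $Q$ is \define{stochastic} if $Q \ge 0$ and $\oneT Q=\oneT$. A matrix $H$ is \define{infinitesimal stochastic} if it is Metzler and $\oneT H=0$. For a map $p$ of finite sets, $p_*e_x=e_{p(x)}$, and $p^*$ is the transpose of $p_*$.

\section{Open Markov processes with capacities}
\label{sec:processes}

When two processes are glued along a state, the probability stored there should be counted only once. This is irrelevant in a steady state, but it matters for time evolution. We therefore record how much storage each process contributes.

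\begin{defn}
An \define{open Markov process with capacities}, or simply a \define{process}, $M \maps S \to T$ consists of maps of finite sets $S \stackrel{i}{\to} X \stackrel{o}{\leftarrow} T$, called the \define{legs}, an infinitesimal stochastic operator $H$ on $\R^X$, and a diagonal operator $C \ge 0$ on $\R^X$, whose entries are the \define{capacities}. Its \define{boundary} is $B=i(S)\cup o(T)$ and its \define{interior} is $N=X\setminus B$.
\end{defn}

\begin{defn}
A \define{signal space} is a real vector space $\V$ with a linear operator $\partial$. The \define{black-boxing} of $M$ over $\V$ is the linear relation
\[ \blacksquare_\V(M)=\{(i^*v,I,o^*v,O) : \; v\in\V^X,\ I\in\V^S,\ O\in\V^T,\ \ C\partial v=Hv+i_*I-o_*O\}. \]
\end{defn}

Taking $\V=\R$ and $\partial=0$ gives the steady state black-boxing of \cite{BC}, which we call $\st$. Taking $\V=C^\infty(\R)$ and $\partial=d/dt$ records all trajectories. Taking the smooth functions that vanish for $t\le 0$ records the trajectories of a process that starts out empty. We call this last case \define{time-dependent black-boxing} and write it as $\dyn$.

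\begin{defn}
A process is \define{regular} if from each state there is a path of transitions with positive rates, possibly of length zero, to a boundary state or a state of positive capacity. It is \define{standard} if all interior capacities equal $1$. It is \define{ordinary} if $i$ and $o$ are injective and
\begin{equation}
\label{eq:ordinary}
C=1-\tfrac12 i_*i^*-\tfrac12 o_*o^* .
\end{equation}
\end{defn}

Ordinary processes are standard, and standard processes are regular. The ordinary ones are the open Markov processes of \cite{BC}. For them our equation reads
\[ \partial v=Hv+i_*(I+\tfrac12\partial i^*v)-o_*(O-\tfrac12\partial o^*v), \]
which is the open master equation of \cite{BC} after an invertible change of boundary variables.

For a standard process we decompose $\R^X=\R^B\oplus\R^N$ and write
\begin{equation}
\label{eq:blocks}
H=\begin{pmatrix} D & c\\ b & A\end{pmatrix},\qquad C=C_B\oplus 1,\qquad G(t)=c\,e^{tA}b \quad (t \ge 0).
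\end{equation}
We call $G$ the \define{memory kernel}. Let $\ell\maps S+T\to B$ be the surjection given by the legs, and put $J=(I,-O)$. If the process starts out empty, the boundary part $u$ of $v$ determines the interior part, namely the convolution $e^{tA}b * u$. So, after reordering coordinates,
\begin{equation}
\label{eq:kernel}
\dyn(M)=\{(\ell^*u,J): \; \Lambda u+\ell_*J=0\},\qquad \Lambda u=Du-C_B\partial u+G*u .
\end{equation}

\section{Morphisms of open Markov processes}
\label{sec:morphisms}

A morphism in \cite{BC} uses a single function to transport both the vector $v$ and the flows. We let these be transported by different operators. This is what makes the injectivity and pullback conditions unnecessary.

\begin{defn}
\label{defn:morphism}
Let $M\maps S\to T$ and $M'\maps S'\to T'$ be processes, and let $f\maps\R^S\to\R^{S'}$ and $g\maps\R^T\to\R^{T'}$ be stochastic. A \define{2-morphism} $M\Rightarrow M'$ with \define{sides} $f,g$ is a pair of operators $P,Q\maps\R^X\to\R^{X'}$, with $P\ge0$ and $Q$ stochastic, such that
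\[ QH=H'P,\qquad QC=C'P, \]
\[ i'^*P=fi^*,\qquad o'^*P=go^*,\qquad Qi_*=i'_*f,\qquad Qo_*=o'_*g. \]
\end{defn}

The simplest examples come from identifying interior states.

\begin{defn}
Let $M,M'\maps S\to T$ be standard. Let $p\maps X\to X'$ commute with the legs, restrict to a capacity-preserving bijection $B\to B'$, and map $N$ into $N'$. We call $p$ a \define{forward lumping} if $p_*H=H'p_*$. We call it a \define{backward lumping} if $Hs=sH'$ for some stochastic $s\maps\R^{X'}\to\R^X$ with $p_*s=1$.
\end{defn}

These give globular 2-morphisms $(p_*,p_*)\maps M\Rightarrow M'$ and $(s,s)\maps M'\Rightarrow M$, respectively. As in \cite{BC}, a forward lumping need not be onto. For surjective $p$, both kinds are instances of the usual coarse-graining formula $H'=p_*Hs$. If one end of a lumping is ordinary, so is the other.

The next lemma is the coupling of Diaconis and Fill \cite{DF}; compare also \cite{BLS1}. It shows that a sparse intertwiner can be replaced by two lumpings of a small process.

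\begin{lem}
\label{lem:factor}
Let $H,H'$ be infinitesimal stochastic and let $R\maps\R^X\to\R^{X'}$ be stochastic with $RH=H'R$. Let $E=\{(x',x):R_{x'x}>0\}$, with projections $p\maps E\to X'$ and $q\maps E\to X$, and let $se_x=\sum_{x'}R_{x'x}e_{(x',x)}$. Then $q_*s=1$, and there is an infinitesimal stochastic $H_E$ with $H_Es=sH$ and $p_*H_E=H'p_*$.
\end{lem}

\begin{proof}
The first claim holds because $R$ is stochastic. Choose $\sigma$ so that $L=H+\sigma$ and $L'=H'+\sigma$ are nonnegative, and put $\Delta=RL=L'R$. Define
\[ (L_E)_{(y',y),(x',x)}=\frac{L'_{y'x'}\,R_{y'y}\,L_{yx}}{\Delta_{y'x}} . \]
If $\Delta_{y'x}=0$ we take this entry to be $0$; in that case $L'_{y'x'}=0$ and $R_{y'y}L_{yx}=0$. Summing over $y$ gives $p_*L_E=L'p_*$. Multiplying by $R_{x'x}$ and summing over $x'$ gives $L_Es=sL$. Now take $H_E=L_E-\sigma$. Its columns sum to zero because $p_*H_E=H'p_*$.
\end{proof}

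Interior states of capacity zero can be removed by the familiar Schur complement, or Kron reduction.

\begin{lem}
\label{lem:reduce}
For each regular process $M$ there is a standard process $\overline M$ with globular 2-morphisms $M\Rightarrow\overline M$ and $\overline M\Rightarrow M$. Its interior states are the interior states of $M$ with positive capacity.
\end{lem}

\begin{proof}
Let $Z$ be the set of interior states of capacity zero, and let $Y=X\setminus Z$. By regularity the chain leaves $Z$ almost surely, so $K=-H_{ZZ}^{-1}=\int_0^\infty e^{tH_{ZZ}}dt$ exists and is nonnegative. Since $\oneT H_{YZ}=-\oneT H_{ZZ}$, the matrix $H_{YZ}K$ is stochastic. Give $Y$ its old capacities and the infinitesimal stochastic operator $H_{YY}+H_{YZ}KH_{ZY}$. Block multiplication shows that
\[ P=\begin{pmatrix}1&0\end{pmatrix},\quad Q=\begin{pmatrix}1&H_{YZ}K\end{pmatrix}
\qquad\text{and}\qquad
P=\begin{pmatrix}1\\ KH_{ZY}\end{pmatrix},\quad Q=\begin{pmatrix}1\\0\end{pmatrix} \]
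are 2-morphisms to and from this process. We may therefore assume $Z=\emptyset$. Let $W$ be diagonal, equal to $1$ on $B$ and to $C$ on $N$. Then $(P,Q)=(W,1)$ is an invertible 2-morphism to the standard process with operators $HW^{-1}$ and $CW^{-1}$.
\end{proof}

\section{A double category of processes with capacities}
\label{sec:double}

To compose $M_1\maps S\to T$ and $M_2\maps T\to U$, form the pushout $X=X_1+_TX_2$ with its maps $j\maps X_1\to X$ and $k\maps X_2\to X$. The composite has legs $ji_1$ and $ko_2$, and operators
\[ H=j_*H_1j^*+k_*H_2k^*,\qquad C=j_*C_1j^*+k_*C_2k^* . \]
Here $H$ is infinitesimal stochastic \cite[Lemma 4.1]{BC}, and $C$ is diagonal and nonnegative. The free vector space functor preserves pushouts, so the first sequence below is exact, and so is its transpose:
\begin{equation}
\label{eq:exact}
\begin{gathered}
\R^T\xrightarrow{(o_{1*},\,-i_{2*})}\R^{X_1}\oplus\R^{X_2}\xrightarrow{j_*+k_*}\R^X\to0,\\
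0\to\R^X\xrightarrow{(j^*,\,k^*)}\R^{X_1}\oplus\R^{X_2}\xrightarrow{o_1^*-i_2^*}\R^T .
\end{gathered}
\end{equation}

\begin{lem}
\label{lem:horizontal}
Let $(P_1,Q_1)\maps M_1\Rightarrow M_1'$ have sides $f,g$ and let $(P_2,Q_2)\maps M_2\Rightarrow M_2'$ have sides $g,h$. There are unique operators $P,Q$ with
\begin{equation}
\label{eq:horizontal}
j'^*P=P_1j^*,\qquad k'^*P=P_2k^*,\qquad Qj_*=j'_*Q_1,\qquad Qk_*=k'_*Q_2,
\end{equation}
and they form a 2-morphism with sides $f,h$ between the composites.
\end{lem}

\begin{proof}
We have
\[ o_1'^*P_1j^*=g(jo_1)^*=g(ki_2)^*=i_2'^*P_2k^*, \]
\[ j'_*Q_1o_{1*}=(j'o_1')_*g=(k'i_2')_*g=k'_*Q_2i_{2*}. \]
So $P$ and $Q$ exist and are unique by Eq.\ \eqref{eq:exact}. The two maps into a pushout are jointly surjective, so $P\ge0$ and $Q$ is stochastic. Next,
\[ QH=j'_*Q_1H_1j^*+k'_*Q_2H_2k^*=j'_*H_1'P_1j^*+k'_*H_2'P_2k^*=H'P, \]
and the same calculation gives $QC=C'P$. Finally $(j'i_1')^*P=i_1'^*P_1j^*=f(ji_1)^*$ and $Q(ji_1)_*=j'_*Q_1i_{1*}=(j'i_1')_*f$, and likewise for the outputs.
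\end{proof}

\begin{thm}
Finite sets, stochastic operators, processes and their 2-morphisms form a symmetric monoidal double category $\CMark$, with tensor product given by disjoint union of sets and direct sum of operators.
\end{thm}

\begin{proof}
Vertical composition is composition of operators. The horizontal identity on $S$ has identity legs and $H=C=0$, and the horizontal identity on $f$ is $(f,f)$. Horizontal composition is functorial, since Eq.\ \eqref{eq:horizontal} is preserved by vertical composition and determines $P$ and $Q$.

The remaining structure consists of associators, unitors, the braiding, and the isomorphisms comparing the tensor product with composition and identities. We take these from the symmetric monoidal double category of cospans of finite sets \cite{Courser}, replacing each bijection $\phi$ of apices by $(\phi_*,\phi_*)$.

To justify this, consider any process built from $M_1,\dots,M_m$ and identities by composing and tensoring. Its state set is a quotient $\pi$ of the disjoint union of the state sets of the pieces, and its operators are $\pi_*(\bigoplus H_a)\pi^*$ and $\pi_*(\bigoplus C_a)\pi^*$. The corresponding combination of 2-morphisms is characterized by
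\[ \pi'^*P=\big(\textstyle\bigoplus P_a\big)\pi^*,\qquad Q\pi_*=\pi'_*\big(\bigoplus Q_a\big). \]
Each structural bijection commutes with the maps from the pieces, and identity pieces contribute nothing to $H$ or $C$. Thus the bijection preserves $H$ and $C$, and by the characterization above it is natural with respect to all 2-morphisms. The coherence laws involve only these bijections, so they follow from the laws for cospans.
\end{proof}

Recall that a 2-morphism of $\MMark$ is a triple of functions $f\maps S\to S'$, $p\maps X\to X'$, $g\maps T\to T'$ such that $p_*H=H'p_*$ and the two squares formed with the legs are pullbacks.

\begin{prop}
\label{prop:embed}
Assigning the capacities \eqref{eq:ordinary}, and sending $(f,p,g)$ to the 2-morphism $(p_*,p_*)$ with sides $f_*,g_*$, embeds $\MMark$ in $\CMark$ as a symmetric monoidal double category.
\end{prop}

\begin{proof}
The pullback condition gives $i'^*p_*=f_*i^*$ and $o'^*p_*=g_*o^*$ \cite[Lemma 4.3]{BC}. Hence $p_*i_*i^*=i'_*f_*i^*=i'_*i'^*p_*$, and similarly for $o$, so $p_*C=C'p_*$. Thus $(p_*,p_*)$ is a 2-morphism.

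In a composite of ordinary processes, the maps $j$, $k$ and $m=jo_1=ki_2$ are injective, and $j_*j^*+k_*k^*=1+m_*m^*$. The composite capacity is therefore
\[ 1+m_*m^*-\tfrac12(ji_1)_*(ji_1)^*-\tfrac12m_*m^*-\tfrac12m_*m^*-\tfrac12(ko_2)_*(ko_2)^*, \]
which agrees with Eq.\ \eqref{eq:ordinary}. Horizontal composites of 2-morphisms in $\MMark$ satisfy Eq.\ \eqref{eq:horizontal}, as shown in the proof of \cite[Lemma 4.2]{BC}. Identities, tensor products and structural bijections are preserved by construction.
\end{proof}

\section{Time-dependent black-boxing}
\label{sec:black}

The double category $\LLinRel$ has real vector spaces as objects, linear maps as vertical 1-morphisms and linear relations as horizontal 1-cells. There is one 2-morphism $R\Rightarrow R'$ with sides $f,g$ if $(f\oplus g)R\subseteq R'$, and none otherwise. It is symmetric monoidal under direct sum \cite[Thms.\ 5.1, 5.2]{BC}. We allow infinite-dimensional spaces, which changes nothing in its construction. Put $\blacksquare_\V(S)=\V^S\oplus\V^S$ and $\blacksquare_\V(f)=f\oplus f$.

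\begin{thm}
\label{thm:functor}
For every signal space $\V$, black-boxing is a symmetric monoidal double functor $\blacksquare_\V\maps\CMark\to\LLinRel$. The restriction of $\st$ to $\MMark$ is the double functor of \cite[Thm.\ 5.5]{BC}.
\end{thm}

\begin{proof}
Write $L=H-C\partial$. For a 2-morphism $(P,Q)$ we have
\[ L'Pv+i'_*fI-o'_*gO=Q(Lv+i_*I-o_*O). \]
So if $(v,I,O)$ is a solution for $M$, then $(Pv,fI,gO)$ is one for $M'$. Its boundary values are $i'^*Pv=fi^*v$ and $o'^*Pv=go^*v$. This gives the required 2-morphism in $\LLinRel$.

For composition, note that the sequences \eqref{eq:exact} stay exact after tensoring with $\V$. By the second, elements $v\in\V^X$ correspond to pairs $(v_1,v_2)=(j^*v,k^*v)$ with $o_1^*v_1=i_2^*v_2$. The equation of the composite is then
\[ j_*(L_1v_1+i_{1*}I)+k_*(L_2v_2-o_{2*}O)=0 . \]
By the first sequence, this holds if and only if some $F\in\V^T$ satisfies
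\[ L_1v_1+i_{1*}I-o_{1*}F=0,\qquad L_2v_2+i_{2*}F-o_{2*}O=0 . \]
Thus the black-boxing of the composite is the composite relation. The equation of an identity process is $I=O$, so identities are preserved.

The isomorphisms $\V^{S+S'}\cong\V^S\oplus\V^{S'}$ are natural for stochastic operators and make $\blacksquare_\V$ symmetric monoidal on the category of objects. They carry the black-boxing of a disjoint union to the direct sum of the black-boxings. All remaining axioms are equations between 2-morphisms of $\LLinRel$ with the same frame, so they hold. The last claim is immediate from the definitions.
\end{proof}

We now begin to work backwards from a square in $\LLinRel$, that is, from an inclusion
\begin{equation}
\label{eq:square}
\big(\dyn(f)\oplus\dyn(g)\big)\,\dyn(M)\subseteq\dyn(M') .
\end{equation}

\begin{lem}
\label{lem:squares}
Suppose $M,M'$ are standard, $f,g$ are stochastic, and Eq.\ \eqref{eq:square} holds. Put $F=f\oplus g$. There are unique operators $P_B,Q_B\maps\R^B\to\R^{B'}$ with $\ell'^*P_B=F\ell^*$ and $Q_B\ell_*=\ell'_*F$. Moreover $P_B\ge0$, $Q_B$ is stochastic, and
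\[ Q_BC_B=C'_{B'}P_B,\qquad Q_BD=D'P_B,\qquad Q_BG(t)=G'(t)P_B . \]
If $f$ and $g$ are identities, there is a bijection $B\cong B'$ identifying $(\ell,C_B,D,G)$ with $(\ell',C'_{B'},D',G')$, and so $\dyn(M)=\dyn(M')$.
\end{lem}

\begin{proof}
Since $\ell_*$ is onto, every $u$ occurs in Eq.\ \eqref{eq:kernel}. So the range of $F\ell^*$ lies in that of the injection $\ell'^*$, which gives $P_B$. Taking $u=0$ shows that $\ell'_*F$ vanishes on $\ker\ell_*$, which gives $Q_B$. The rows of $P_B$ are rows of $F\ell^*$ and the columns of $Q_B$ are columns of $\ell'_*F$, so $P_B\ge0$ and $Q_B$ is stochastic.

Given $u$, choose $J$ with $\Lambda u=-\ell_*J$. Then $Q_B\Lambda u=-\ell'_*FJ=\Lambda'P_Bu$. Taking Laplace transforms for compactly supported $u$, we get
\[ Q_B\big(D-zC_B+\widehat G(z)\big)=\big(D'-zC'_{B'}+\widehat G'(z)\big)P_B \]
for large real $z$. Since $\widehat G(z)$ and $\widehat G'(z)$ tend to $0$ as $z\to\infty$, the three equations follow.

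If $F=1$, then $\ell'^*P_B=\ell^*$ and $Q_B\ell_*=\ell'_*$ show that $\ell$ and $\ell'$ have the same fibers. Under the resulting bijection, $P_B=Q_B=1$.
\end{proof}

\begin{lem}
\label{lem:lifting}
Under the hypotheses of Lemma \ref{lem:squares} there is a standard process $M_1$ with a globular 2-morphism $M_1\Rightarrow M$ and a 2-morphism $M_1\Rightarrow M'$ with sides $f,g$. If $M,M'$ are ordinary and $f,g$ come from functions, there is also a 2-morphism $M_2\Rightarrow M'$ in $\MMark$ with these sides such that $\dyn(M_2)=\dyn(M)$.
\end{lem}

\begin{proof}
Following \cite{SW}, consider the cone of pairs $(y,y')\ge0$ in $\R^N\oplus\R^{N'}$ satisfying
\[ \oneT y=\oneT y',\qquad Q_Bc\,e^{tA}y=c'e^{tA'}y'\quad\text{for all }t\ge0 . \]
It is the intersection of an orthant with a subspace, so it is finitely generated. The subspace is invariant under $A\oplus A'$: differentiate the second condition, and note that $\oneT Ay=-\oneT cy=-\oneT c'y'=\oneT A'y'$. Hence the cone is invariant under $(A\oplus A')+\sigma$ for large $\sigma$. It contains each pair $(be_x,b'P_Be_x)$, because $Q_BG=G'P_B$ and $\oneT b=-\oneT D=-\oneT D'P_B=\oneT b'P_B$.

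Normalize its generators so that $\oneT y=1$, and let them be the columns of stochastic matrices $R$ and $R'$. By the preceding paragraph there are a Metzler matrix $A_1$ and a matrix $b_1\ge0$ with
\[ RA_1=AR,\qquad R'A_1=A'R',\qquad Rb_1=b,\qquad R'b_1=b'P_B . \]
Let $M_1$ be the standard process with the legs and boundary capacities of $M$, and with $H_1=\left(\begin{smallmatrix}D&cR\\ b_1&A_1\end{smallmatrix}\right)$. Using $Q_BcR=c'R'$, we find
\[ (1\oplus R)H_1=H(1\oplus R),\qquad (Q_B\oplus R')H_1=H'(P_B\oplus R'). \]
The first equation shows that $\oneT H_1=0$, and the two equations give the two 2-morphisms.

In the ordinary case $Q_B=p_*$ for a map $p\maps B\to B'$ compatible with the legs. If $x\in B$ lies in just one of $i(S)$ and $o(T)$, then $C'_{B'}P_Be_x=\frac12e_{p(x)}$. So $p(x)$ has nonzero capacity, and lies in just one of $i'(S')$ and $o'(T')$. It follows that $p^{-1}(i'(S'))=i(S)$ and $p^{-1}(o'(T'))=o(T)$, which for injective legs is the pullback condition. Thus $\ell'^*p_*=F\ell^*$, so $P_B=p_*$.

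Now apply Lemma \ref{lem:factor} to $p_*\oplus R'$. It gives an ordinary process $M_2$ with boundary $B$, a backward lumping from $M_2$ to $M_1$, and a map to $X'$ that intertwines the generators, extends $p$ and preserves interiors. This last map is a 2-morphism in $\MMark$. Finally, $\dyn(M_2)=\dyn(M_1)=\dyn(M)$ by Thm.\ \ref{thm:functor} and Lemma \ref{lem:squares}.
\end{proof}

\section{Connecting positive systems in linear size}
\label{sec:positive}

To control sizes it helps to forget for a while that probability is conserved.

\begin{defn}
A \define{positive system} $\Sigma=(A,b,c)$ consists of a Metzler matrix $A$ whose eigenvalues have negative real part, and matrices $b,c\ge0$ for which the \define{response} $ce^{tA}b$ is defined. We write $|\Sigma|$ for the size of $A$, its number of \define{states}. The system is \define{scalar} if $b$ is a column and $c$ is a row. A \define{morphism} $\Sigma\to\Sigma'$ is a matrix $R\ge0$ with $RA=A'R$, $Rb=b'$ and $c'R=c$.

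We write $\Sigma\sim_w\Sigma'$ if the two are joined by a chain of morphisms in which each system has at most $w$ states and each morphism has at most $w$ nonzero entries. We call $w$ the \define{width}.
\end{defn}

Morphisms preserve the response. Define
\[ \Sigma+\Sigma'=\Big(A\oplus A',\ \tbinom{b}{b'},\ (c\;\;c')\Big),\qquad \theta\Sigma=(A,\theta b,c)\quad(\theta>0). \]
We use the following rules freely, where $n=|\Sigma|$.
\begin{itemize}
\item If $\Sigma\sim_w\Sigma'$ then $\theta\Sigma+\Gamma\sim_{w+|\Gamma|}\theta\Sigma'+\Gamma$.
\item Transposition, $(A,b,c)\mapsto(A^\top,c^\top,b^\top)$, preserves $\sim_w$.
\item $(A,b_1,c)+(A,b_2,c)\sim_{2n}(A,b_1+b_2,c)$ by the morphism $(1\;\;1)$, and dually for $c$. Also $(A,b,\theta c)\sim_n\theta\Sigma$.
\item If a set of states contains the support of $b$ and spans an $A$-invariant subspace, its inclusion is a morphism. So the other states can be deleted with width $n$. The dual statement holds for $c$.
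\end{itemize}

A morphism may have quadratically many nonzero entries. When its source has no cycles, we can apply it one column at a time.

\begin{lem}
\label{lem:triangular}
If $R\maps\Upsilon\to\Sigma$ is a morphism and the state matrix of $\Upsilon$ is lower triangular, then $\Upsilon\sim_{|\Upsilon|+2|\Sigma|}\Sigma$.
\end{lem}

\begin{proof}
Let $k=|\Upsilon|$, $n=|\Sigma|$ and $\Sigma=(A,b,c)$. For $0\le j\le k$, let $\pi_j\maps\R^k\oplus\R^n\to\R^j\oplus\R^n$ fix $e_1,\dots,e_j$ and $\R^n$, and send $e_l$ to $Re_l$ for $l>j$. Its kernel is spanned by the vectors $(e_l,-Re_l)$ with $l>j$. In the system $\Upsilon+(A,0,c)$, this kernel is invariant and is killed by the output matrix. So this system descends along $\pi_j$ to a system $\Sigma_j$, which is positive because $\pi_j\ge0$ fixes the remaining basis vectors.

We have $\Sigma_0=\Sigma$, and $\Upsilon$ includes into $\Sigma_k$. The induced morphism $\Sigma_j\to\Sigma_{j-1}$ has at most $(j-1)+2n$ nonzero entries.
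\end{proof}

Let $A$ be a nonempty Metzler matrix, and let $r$ be the largest real part of its eigenvalues. The Perron--Frobenius theorem, applied to $A+\sigma\ge0$, shows that $r$ is an eigenvalue and that no other eigenvalue has real part $r$. Let $k$ be the size of the largest Jordan block at $r$. We call $(r,k)$ the \define{type} of $A$. It is determined by the growth rate $\|e^{tA}\|\asymp t^{k-1}e^{rt}$ as $t \to \infty$. Let $\Pi$ be the spectral projection onto the generalized eigenspace for $r$. We need a variant of Rothblum's nonnegative Jordan chains \cite{Rothblum}.

\begin{lem}
\label{lem:jordan}
There is a vector $v$ in the range of $\Pi$ such that, for every $j\ge0$, the vector $(A-r)^jv$ is nonnegative and its support contains that of $(A-r)^jd$ for all $d$ in the range of $\Pi$.
\end{lem}

\begin{proof}
For each state $x$, the polynomial $q_x(t)=e^{-rt}(\Pi e^{tA}\one)_x$ differs by $o(1)$ from the nonnegative function $e^{-rt}(e^{tA}\one)_x$. So it is zero or has positive leading coefficient. Put $v=\Pi e^{t_0A}\one$ with $t_0$ large. Then $((A-r)^jv)_x=e^{rt_0}q_x^{(j)}(t_0)$ is positive if $j\le\deg q_x$ and zero otherwise, where $\deg0=-\infty$.

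For $d$ in the range of $\Pi$, the entrywise bound $|e^{tA}d|\le\|d\|_\infty e^{tA}\one$ shows that the polynomial $e^{-rt}(e^{tA}d)_x=\sum_j\frac{t^j}{j!}((A-r)^jd)_x$ has degree at most $\deg q_x$. This proves the claim about supports.
\end{proof}

The next lemma lets us borrow a small amount of any system of the right type.

\begin{lem}
\label{lem:borrow}
Let $\Sigma=(A,b,c)$ and $\Gamma=(A',b',c')$ be scalar systems of the same type, with $|\Sigma|\le n$, $|\Gamma|\le m$ and $b,c>0$. Then
\[ \Sigma\sim_{4n+2m+4}\epsilon\Gamma+\Delta \]
for some $\epsilon>0$ and some positive system $\Delta$ with $|\Delta|\le2n+m+2$.
\end{lem}

\begin{proof}
Let $(r,k)$ be the type, and let $v,v'$ be the vectors given by Lemma \ref{lem:jordan} for $A,A'$. Choose $\rho<r$ larger than the real parts of the eigenvalues of $A'$ other than $r$. Add one state to $\Gamma$ by setting
\[ W=\begin{pmatrix}\rho&0\\ \one&A'\end{pmatrix},\qquad b_W=\begin{pmatrix}0\\ b'\end{pmatrix},\qquad c_W=(0\;\;c'). \]
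The vector $y=(1,(\rho-A')^{-1}\one)$ satisfies $Wy=\rho y$. If a state $x$ of $\Gamma$ is outside the support of $v'$, then row $x$ of the spectral projection $\Pi'$ vanishes, by Lemma \ref{lem:jordan}. Therefore
\[ y_x=\big((\rho-A')^{-1}(1-\Pi')\one\big)_x=\int_0^\infty e^{-\rho t}(e^{tA'}\one)_x\,dt>0 . \]
Hence $u=y+\beta(0,v')>0$ for large $\beta$.

Define a lower triangular matrix $Y$ on $e_0,\dots,e_k$ by $Ye_0=\rho e_0+e_1$ and $Ye_j=re_j+e_{j+1}$ for $j \ge 1$, where $e_{k+1}=0$. Define $\Psi e_0=v$ and $\Theta e_0=u$, and for $1\le j\le k$,
\[ \Psi e_j=(A-r)^{j-1}(A-\rho)v,\qquad \Theta e_j=\beta\big(0,(A'-r)^{j-1}(A'-\rho)v'\big). \]
Then $\Psi Y=A\Psi$ and $\Theta Y=W\Theta$. Writing $A-\rho=(A-r)+(r-\rho)$, and likewise for $A'$, we see from Lemma \ref{lem:jordan} that $\Psi,\Theta\ge0$ and that no column of $\Psi$ is zero. So $c\Psi>0$, and Lemma \ref{lem:triangular} gives
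\[ (A,v,c)\sim_{k+1+2n}(Y,e_0,c\Psi),\qquad (Y,e_0,c_W\Theta)\sim_{k+2m+3}(W,u,c_W). \]
Since $b$, $c\Psi$ and $u$ are strictly positive, for small $\epsilon_1,\epsilon_2,\epsilon_3>0$ we also have
\begin{align*}
\Sigma&\sim_{2n}\epsilon_1(A,v,c)+(A,b-\epsilon_1v,c),\\
(Y,e_0,c\Psi)&\sim_{2k+2}\epsilon_2(Y,e_0,c_W\Theta)+(Y,e_0,c\Psi-\epsilon_2c_W\Theta),\\
(W,u,c_W)&\sim_{2m+2}\epsilon_3\Gamma+(W,u-\epsilon_3b_W,c_W).
\end{align*}
Combine these five steps, letting $\epsilon=\epsilon_1\epsilon_2\epsilon_3$ and collecting the three remainders in $\Delta$. The remainders have at most $n$, $k+1$ and $m+1$ states. Since $k\le n$, the stated bounds follow.
\end{proof}

Our catalyst must reproduce a given nonleading eigenvalue while decaying strictly faster than $A$. Doubling the number of states is enough for this.

\begin{lem}
\label{lem:slack}
Let $A$ be an $m\times m$ Metzler matrix of type $(r,k)$, and let $\lambda\ne r$ be an eigenvalue. There is a Metzler matrix $Z$ of size at most $2m$, all of whose eigenvalues have real part less than $r$, which has a Jordan block at $\lambda$ as large as any of those of $A$ at $\lambda$.
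\end{lem}

\begin{proof}
If $\lambda$ is real, take a Jordan block. Otherwise we may assume $\operatorname{Im}\lambda>0$. Choose $\sigma>0$ with $L=1+(A-r)/\sigma\ge0$. Then $L$ has spectral radius $1$. Write its eigenvalue $1+(\lambda-r)/\sigma$ as $\nu^2$, with $\nu$ in the open first quadrant.

The matrix $L_2=\left(\begin{smallmatrix}0&L\\1&0\end{smallmatrix}\right)$ has square $L\oplus L$ and is similar to $-L_2$. So it has spectral radius $1$, and its largest Jordan block at $\nu$ has the same size as that of $L$ at $\nu^2$. Put
\[ Z=r-\sigma|\nu-1|^2+\sigma(\nu+\bar\nu)(L_2-1). \]
This is Metzler, and its eigenvalues have real part at most $r-\sigma|\nu-1|^2<r$. The eigenvalue $\nu$ of $L_2$ becomes $r+\sigma(\nu-1)(\nu+1)=\lambda$.
\end{proof}

\begin{lem}
\label{lem:move}
Let $(A,b,c)$ and $(A,b',c)$ be scalar systems with at most $m$ states and the same response, and suppose $b,b',c>0$. Then $(A,b,c)\sim_{12m+4}(A,b',c)$.
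\end{lem}

\begin{proof}
Let $(r,k)$ be the type of $A$. The subspace $U=\{d: ce^{tA}d=0\text{ for all }t\}$ is $A$-invariant and contains $b'-b$. Call $d\in U$ \emph{free} if there is a vector $u\ge0$ such that, for all sufficiently small real $\tau$,
\[ u+\tau d\ge0\qquad\text{and}\qquad(A,u+\tau d,c)\sim_{11m+4}(A,u,c). \]
We first show that the free vectors span $U$. It suffices to treat each primary component of $U$ as a module over the real polynomials in $A$.

Suppose $d\in U$ lies in the range of $\Pi$, and take $v$ from Lemma \ref{lem:jordan}. For small $\tau$, the matrix $R_\tau$ with columns $(A-r)^{j-1}(v+\tau d)$, $1\le j\le k$, is nonnegative. Also $cR_\tau=cR_0$. So if $Y$ is the lower triangular Jordan block of size $k$ at $r$, then $R_\tau$ is a morphism $(Y,e_1,cR_0)\to(A,v+\tau d,c)$. Its source does not depend on $\tau$, so $d$ is free by Lemma \ref{lem:triangular}.

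Now suppose $d_0\in U$ lies in the primary component of an eigenvalue $\lambda\ne r$, and take $Z$ from Lemma \ref{lem:slack}. The real module defined by $Z$ has a cyclic direct summand whose annihilator kills $d_0$. Mapping its generator to $d_0$ gives a real matrix $\Phi$ with $\Phi Z=A\Phi$, whose range lies in $U$ and contains $d_0$. It is enough to show that each column $d=\Phi e_l$ is free.

For $y\ge0$ consider the positive system
\[ \Gamma(y)=\left(\begin{pmatrix}Z&0\\ \one\oneT&A\end{pmatrix},\ \begin{pmatrix}e_l\\ y\end{pmatrix},\ (\oneT\;\;c)\right). \]
It has at most $3m$ states, and it has type $(r,k)$ by the choice of $Z$. Changing coordinates by $g_F=\left(\begin{smallmatrix}1&0\\F&1\end{smallmatrix}\right)$ turns $\Gamma(\one)$ into
\[ \Gamma_F=\left(\begin{pmatrix}Z&0\\ \one\oneT+FZ-AF&A\end{pmatrix},\ \begin{pmatrix}e_l\\ \one+Fe_l\end{pmatrix},\ (\oneT-cF\;\;\;c)\right), \]
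which is a positive system for every sufficiently small real matrix $F$. If two such matrices $F,F'$ differ in one entry, then $g_{F'-F}$ or its inverse is nonnegative. It is then a morphism between $\Gamma_F$ and $\Gamma_{F'}$ with at most $3m+1$ nonzero entries. Pass from $F=0$ to $F=\tau\Phi$ one entry at a time. Since $\Phi Z=A\Phi$ and $c\Phi=0$, we obtain
\[ \Gamma(\one)\sim_{3m+1}\Gamma(\one+\tau d)\qquad\text{for small }\tau. \]

By Lemma \ref{lem:borrow}, $(A,\one,c)\sim_{10m+4}\eta\Gamma(0)+\Delta$ with $\eta>0$ and $|\Delta|\le5m+2$. Identifying the two copies of $A$ gives a morphism $\Gamma(0)+(A,y,c)\to\Gamma(y)$ with at most $4m$ nonzero entries. So, with width $11m+4$,
\begin{align*}
\big(A,(1+\eta)\one+\eta\tau d,c\big)&\sim(A,\one,c)+\eta(A,\one+\tau d,c)\\
&\sim\eta\Gamma(0)+\Delta+\eta(A,\one+\tau d,c)\\
&\sim\eta\Gamma(\one+\tau d)+\Delta\ \sim\ \eta\Gamma(\one)+\Delta .
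\end{align*}
The last system does not depend on $\tau$, so $d$ is free.

To finish, choose a basis of $U$ consisting of free vectors $d_j$, with associated vectors $u_j$. Given $b_0>0$, choose $\theta>0$ with $\theta u_j\le b_0/2$ for all $j$. For any $y\ge b_0/2$ we can split off $(A,y-\theta u_j,c)$ and apply freeness to the rest. This gives
\[ (A,y+\theta\tau d_j,c)\sim_{12m+4}(A,y,c) \]
for small $\tau$, uniformly in $y$. Using each $j$ in turn, we see that all points of $b_0+U$ near $b_0$ give systems equivalent to $(A,b_0,c)$. Thus the classes of the equivalence relation $\sim_{12m+4}$ are open in the convex set $\{y\in b+U:y>0\}$. This set is connected, so it is a single class.
\end{proof}

\begin{thm}
\label{thm:positive}
If positive systems $\Sigma$ and $\Sigma'$ have at most $n$ states and the same response, then $\Sigma\sim_{33n+6}\Sigma'$.
\end{thm}

\begin{proof}
First suppose that the systems are scalar and $b,c,b',c'>0$. The common response is then comparable to both $\|e^{tA}\|$ and $\|e^{tA'}\|$, so the types agree. Lemma \ref{lem:borrow} gives $\Sigma\sim_{6n+4}\epsilon\Sigma'+\Delta$ with $|\Delta|\le3n+2$. Lemma \ref{lem:move}, applied to $A\oplus A'$, shows that for $\alpha,\beta>0$ the class of $\alpha\Sigma+\beta\Sigma'$ under $\sim_{24n+4}$ depends only on $\alpha+\beta$. So, with width $27n+6$,
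\begin{align*}
\Sigma&\sim\tfrac12\Sigma+\tfrac\epsilon2\Sigma'+\tfrac12\Delta
\ \sim\ \tfrac14\Sigma+\big(\tfrac14+\tfrac\epsilon2\big)\Sigma'+\tfrac12\Delta\\
&\sim\tfrac14\Sigma+\tfrac14\Sigma'+\tfrac12\Sigma
\ \sim\ \tfrac34\Sigma+\tfrac14\Sigma'\ \sim\ \tfrac12\Sigma+\tfrac12\Sigma'.
\end{align*}
By symmetry, $\Sigma\sim_{27n+6}\Sigma'$.

Next suppose only that the systems are scalar. Delete the states that cannot be reached from the support of $b$, and then those that cannot reach the support of $c$; do the same for $\Sigma'$. If the response is zero, both systems are now empty. Otherwise choose $\sigma>0$ so that $A+\sigma$ and $A'+\sigma$ have positive diagonals. Then $(A+\sigma)^nb>0$ and $c(A+\sigma)^n>0$, and likewise for $\Sigma'$.

For $\gamma\ge0$ define
\[ F_\gamma(A,b,c)=\left(\begin{pmatrix}-\sigma&0\\ b&A\end{pmatrix},\ \begin{pmatrix}1\\0\end{pmatrix},\ (\gamma\;\;c)\right). \]
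This acts on morphisms by $R\mapsto1\oplus R$, so it raises widths by one. For $\gamma=cb=c'b'$, the matrix $(b\;\;1)$ is a morphism $F_\gamma(A,(A+\sigma)b,c)\to(A,b,c)$ with at most $2n$ nonzero entries, and likewise for $\Sigma'$. So for $w\ge2n$,
\[ (A,(A+\sigma)b,c)\sim_w(A',(A'+\sigma)b',c')\quad\Longrightarrow\quad\Sigma\sim_{w+1}\Sigma' . \]
The two systems on the left again have equal responses. Applying this reduction $n$ times, and its transpose $n$ times, brings us to the first case. Hence $\Sigma\sim_{29n+6}\Sigma'$.

In general, order the columns $x$ of $b$ and the rows $y$ of $c$. Let $\Sigma[E,F]$ be obtained by setting to zero the columns of $b$ outside $E$ and the rows of $c$ outside $F$. Put
\[ \Xi_{xy}=\Sigma'[{<}x,\mathrm{all}]+\Sigma'[x,{<}y]+\Sigma[x,{>}y]+\Sigma[{>}x,\mathrm{all}]. \]
This has at most $4n$ states, so the scalar case gives
\[ \Xi_{xy}+\Sigma[x,y]\sim_{33n+6}\Xi_{xy}+\Sigma'[x,y]. \]
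Run through the pairs $(x,y)$ lexicographically. Merging and splitting summands, and deleting those with $b=0$ or $c=0$, connects each right side to the next left side with width $5n$. In the same way the first left side is connected to $\Sigma$, and the last right side to $\Sigma'$.
\end{proof}

\section{The converse to black-boxing}
\label{sec:converse}

We now restore conservation of probability, using a Doob transform.

\begin{lem}
\label{lem:normalize}
Fix a surjection $\ell \maps S+T \to B$, boundary capacities $C_B$, a Metzler matrix $D$ on $B$, and an integrable $B \times B$ matrix function $G$ with $\kappa=-\oneT\big(D+\int_0^\infty G\big)\ge0$.
\begin{enumerate}
\item Each positive system $\Sigma$ with response $G$ gives a standard process $M(\Sigma)$ with data $(\ell,C_B,D,G)$ and at most $|\Sigma|+1$ interior states.
\item If $\Sigma\sim_w\Sigma'$, then $M(\Sigma)$ and $M(\Sigma')$ are joined by a chain of lumpings through processes with at most $w+1$ interior states.
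\item The data of any standard process with $n$ interior states satisfy $\kappa\ge0$. The process is joined by two lumpings, through a process with at most $2n$ interior states, to some $M(\Sigma)$ with $|\Sigma|\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $h=\int_0^\infty\oneT ce^{tA}dt$, so that $h\ge0$ and $hA=-\oneT c$. If $h_x=0$, this equation forces $ce_x=0$ and $h_yA_{yx}=0$ for all $y$. Let $W$ be the diagonal matrix of $h$ with its zero rows deleted. It follows that there are unique $\hat A,\hat b,\hat c$ with
\[ WA=\hat AW,\qquad Wb=\hat b,\qquad \hat cW=c. \]
Here $\hat A$ is Metzler and $\hat b,\hat c\ge0$. Also $\oneT\hat A+\oneT\hat c=0$ and $\oneT\hat b=hb=\oneT\int_0^\infty G$. Adding one absorbing interior state, we obtain the infinitesimal stochastic operator
\[ \begin{pmatrix}D&\hat c&0\\ \hat b&\hat A&0\\ \kappa&0&0\end{pmatrix}. \]
Its memory kernel is $G$, and it defines $M(\Sigma)$.

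(ii) A morphism $R\maps\Sigma\to\Sigma'$ satisfies $h'R=h$. So $W'R=\hat RW$ for the stochastic matrix $\hat R_{x'x}=h'_{x'}R_{x'x}/h_x$, which has no more nonzero entries than $R$. The operator $1_B\oplus\hat R\oplus1$ intertwines the generators of $M(\Sigma)$ and $M(\Sigma')$. Lemma \ref{lem:factor} replaces it by a backward and a forward lumping out of a process with at most $w+1$ interior states.

(iii) Take $A,b,c$ from Eq.\ \eqref{eq:blocks}. The matrix $A$ may have eigenvalue $0$, but $\frac{d}{dt}\oneT e^{tA}=-\oneT ce^{tA}$, so $h$ is still finite and $h\le\oneT$. An integrable exponential polynomial tends to zero, so $hA=-\oneT c$ still holds, and the construction in (i) applies. Moreover $\kappa=(\oneT-h)b\ge0$.

Since $\oneT e^{t\hat A}W=he^{tA}\to0$, the triple $\Sigma=(\hat A,\hat b,\hat c)$ is a positive system. Its own vector $h$ is $\oneT$, so $M(\Sigma)$ has the generator displayed above. Since $(\oneT-h)A=0$, the stochastic operator
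\[ 1_B\oplus\begin{pmatrix}W\\ \oneT-h\end{pmatrix} \]
intertwines $H$ with this generator. Its interior block has at most $2n$ nonzero entries, so Lemma \ref{lem:factor} completes the proof.
\end{proof}

Next we show that a chain of lumpings may have to nearly double the interior.

\begin{lem}
\label{lem:lower}
Let $q\ge3$ be a prime power and $n=q^2+q+1$. There are ordinary processes $M,M'$ with $n$ interior states and $\dyn(M)=\dyn(M')$, such that every chain of lumpings joining them contains a process with at least $2n-6n^{3/4}$ interior states.
\end{lem}

\begin{proof}
Let $S$ be the points and $T$ the lines of a projective plane of order $q$, and let $B=S+T$. In $M$, each point $x$ leads at rate $q+1$ to its own interior state, which leads at rate $1$ to each line through $x$. In $M'$, each line $y$ has its own interior state, which is entered at rate $1$ from each point of $y$ and leads to $y$ at rate $q+1$. The two processes have the same $D$. In both, $G_{yx}(t)=(q+1)e^{-(q+1)t}$ if $x$ is a point on the line $y$, and all other entries vanish. So $\dyn(M)=\dyn(M')$. By Lemma \ref{lem:squares}, every process in a chain joining them has this memory kernel.

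For an interior state $z$ of such a process, define
\[ \In(z)=\{x\in S:(e^{tA}b)_{zx}\not\equiv0\},\qquad \Out(z)=\{y\in T:(ce^{tA})_{yz}\not\equiv0\}. \]
Since $G(t+t')=(ce^{tA})(e^{t'A}b)$ is a product of nonnegative matrices, $x$ lies on $y$ if and only if $x\in\In(z)$ and $y\in\Out(z)$ for some $z$. Call a point $x$ \emph{marked} if $x\in\In(z)$ for some $z$ with $|\Out(z)|\ge2$. Such a state has $\In(z)=\{x\}$, since two lines meet only once. Dually, call a line $y$ \emph{marked} if $y\in\Out(z)$ for some $z$ with $|\In(z)|\ge2$. An incident pair $(x,y)$ with neither member marked needs a state with $\In(z)=\{x\}$ and $\Out(z)=\{y\}$. All these states are distinct, so
\begin{equation}
\label{eq:count}
|N|\ge\#\{\text{marked points}\}+\#\{\text{marked lines}\}+\#\{\text{unmarked incident pairs}\}.
\end{equation}

For a forward lumping $p$ we have $\Out(p(z))=\Out(z)$, while $\In(z')$ is the union of the sets $\In(z)$ with $p(z)=z'$. So forward lumpings preserve the set of marked points. For a backward lumping with section $s$, the set $\In(z)$ equals $\In(p(z))$ if $s_{z,p(z)}>0$ and is empty otherwise, while $\Out(z')$ is the union of the sets $\Out(z)$ with $s_{zz'}>0$. So backward lumpings preserve the set of marked lines.

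The incidence matrix has singular value $q+1$ on the constants and $\sqrt q$ on their orthogonal complement. Hence sets of $a$ points and $a'$ lines span at least $(q+1)aa'/n-\sqrt{qaa'}$ incidences. If $a,a'\ge3q^{3/2}$, then since $n\le(q+1)^2$ this is at least
\[ 3q^{3/2}\Big(\frac{3q^{3/2}}{q+1}-\sqrt q\Big)\ge3q^2\ge2n . \]

We may assume $n\ge3q^{3/2}$, as otherwise the claimed bound is negative. All points are marked in $M$ and none in $M'$. Consider the first step of the chain after which at least $3q^{3/2}$ points are unmarked. It must be a backward lumping, so it does not change the marked lines. If at least $3q^{3/2}$ lines are unmarked, Eq.\ \eqref{eq:count} gives $|N|\ge2n$ just after this step. Otherwise it gives $|N|\ge2n-6q^{3/2}\ge2n-6n^{3/4}$ just before it.
\end{proof}

We can now state and prove our main result.

\begin{thm}
\label{thm:main}
Time-dependent black-boxing is a symmetric monoidal double functor $\dyn\maps\CMark\to\LLinRel$ with the following properties.
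\begin{enumerate}
\item Squares: let $M,M'$ be regular and $f,g$ stochastic. There is a 2-morphism $\dyn(M)\Rightarrow\dyn(M')$ with sides $\dyn(f),\dyn(g)$ if and only if some regular $M_1$ has a globular 2-morphism $M_1\Rightarrow M$ and a 2-morphism $M_1\Rightarrow M'$ with sides $f,g$. If $M,M'$ are ordinary and $f,g$ come from functions, every such 2-morphism in $\LLinRel$ is the image of a 2-morphism in $\MMark$ with target $M'$.
\item Equalities: let $M,M'\maps S\to T$ be standard processes, for example ordinary ones, with at most $n\ge1$ interior states. Then $\dyn(M)=\dyn(M')$ if and only if $M$ and $M'$ are joined by a chain of forward and backward lumpings. The chain can be chosen so that each process in it has at most $40n$ interior states.
\item Sharpness: for infinitely many $n$, the bound $40n$ cannot be replaced by a number smaller than $2n-6n^{3/4}$, even for ordinary processes.
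\end{enumerate}
\end{thm}

\begin{proof}
Functoriality is Thm.\ \ref{thm:functor}. By Lemma \ref{lem:reduce}, a regular process $M$ has $\dyn(M)=\dyn(\overline M)$. So by Lemma \ref{lem:squares}, regular processes related by a globular 2-morphism have equal black-boxings. This proves the `if' parts of (i) and (ii).

For the converse in (i), apply Lemma \ref{lem:lifting} to $\overline M$ and $\overline{M'}$, and compose with $\overline M\Rightarrow M$ and $\overline{M'}\Rightarrow M'$. The claim about $\MMark$ is the second part of that lemma.

For the converse in (ii), Lemma \ref{lem:squares} shows that $M$ and $M'$ have the same data $(\ell,C_B,D,G)$. Lemma \ref{lem:normalize}(iii) joins them to $M(\Sigma)$ and $M(\Sigma')$, where $\Sigma$ and $\Sigma'$ have response $G$ and at most $n$ states. By Thm.\ \ref{thm:positive} and Lemma \ref{lem:normalize}(ii), these are joined through processes with at most $33n+7\le40n$ interior states.

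Part (iii) is Lemma \ref{lem:lower}.
\end{proof}

Thus any invariant of standard processes that is unchanged by both kinds of lumping factors through $\dyn$. Both kinds are needed, since the two processes in Lemma \ref{lem:lower} differ in their marked points and also in their marked lines.

Regularity cannot be dropped. Take a single input state of capacity $\gamma$, no outputs, and a transition to an absorbing interior state of capacity zero. The black-boxing is $\{0\}$ for every $\gamma$. However, a globular 2-morphism between processes with one input satisfies
\[ \gamma=i'^*QCi_*=i'^*C'Pi_*=\gamma', \]
so no chain of them can change $\gamma$.

We can also say which relations occur. A \define{phase-type} density is the density of the absorption time of a finite continuous-time Markov chain started among its transient states. O'Cinneide \cite{OC} proved that a probability density on $(0,\infty)$ is phase-type if and only if it is continuous and strictly positive, and its Laplace transform is rational with a unique pole of maximal real part.

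\begin{prop}
The time-dependent black-boxings of regular processes are exactly the relations \eqref{eq:kernel} in which $\ell$ is onto, $C_B\ge0$ is diagonal, $D$ is Metzler, each entry of $G$ is a nonnegative multiple of a density satisfying O'Cinneide's conditions, and $\oneT(D+\int_0^\infty G)\le0$.
\end{prop}

\begin{proof}
The transform in the proof of Lemma \ref{lem:normalize}(i) shows that the responses of scalar positive systems are the nonnegative multiples of phase-type densities. Necessity now follows from Lemmas \ref{lem:reduce} and \ref{lem:normalize}(iii). For sufficiency, realize each entry of $G$ by a scalar system, add these systems, and apply Lemma \ref{lem:normalize}(i).
\end{proof}

\section{A converse for steady states}
\label{sec:steady}

The functor $\st$ ignores capacities, so in this section we set them all to zero. A process is then regular precisely when every state can reach the boundary. In this setting squares lift with no change of source, and equalities can be explained without assuming regularity.

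\begin{thm}
Let $M$ and $M'$ be processes whose capacities are all zero.
\begin{enumerate}
\item If both are regular and $f,g$ are stochastic, every 2-morphism $\st(M)\Rightarrow\st(M')$ with sides $\st(f),\st(g)$ is the image of a 2-morphism $M\Rightarrow M'$.
\item Whether or not they are regular, if $M,M' \maps S \to T$ have $\st(M)=\st(M')$ then they are joined by a chain of globular 2-morphisms, each of which $\st$ sends to an identity.
\end{enumerate}
\end{thm}

\begin{proof}
(i) When $C=0$, the relation $\dyn(M)$ is $\st(M)$ tensored with the signal space, so Eq.\ \eqref{eq:square} holds. The processes $\overline M$ and $\overline{M'}$ have no interior states, so the pair $(P_B,Q_B)$ of Lemma \ref{lem:squares} is itself a 2-morphism between them. Compose it with those of Lemma \ref{lem:reduce}.

(ii) We first put $M$ in a normal form. Let $Z$ be the set of closed communicating classes contained in $N$. Let $Qe_x\in\R^{B+Z}$ be the distribution of the place where the chain started at $x$ first meets $B$ or one of these classes. Let $P \maps \R^X \to \R^{B+Z}$ be restriction to $B$ followed by extension by zero. Conditioning on the first jump gives $QHe_x=0$ for $x\in N$. So $(P,Q)$ is a globular 2-morphism to a process on $B+Z$ with generator of the form $\left(\begin{smallmatrix}D&0\\K&0\end{smallmatrix}\right)$. We denote this process by $(D,K)$.

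The kernel of $H$ on $\R^N$ is spanned by the stationary distributions of the classes in $Z$. Thus $H(\R^N)$ has dimension $|N|-|Z|$, and so equals $\ker Q$. Consequently, if $u\in\R^B$ and $Q(Hu+\ell_*J)=0$, then $u$ extends to a steady state of $M$ with flows $J$. Therefore
\[ \st(M)=\st(D,K)=\{(\ell^*u,J): \; Ku=0,\ Du+\ell_*J=0\}. \]
This relation determines $\ker\ell_*$, and hence $\ell$ up to a bijection of $B$. It also determines the row space $V$ of $K$, and the rows of $D$ modulo $V$. Conversely, these data determine the relation.

Let $(D',K')$ be the normal form of $M'$. For $0\le\theta\le1$ put
\[ D_\theta=(1-\theta)D+\theta D',\qquad K_\theta=\begin{pmatrix}(1-\theta)K\\ \theta K'\end{pmatrix},\qquad \kappa_\theta=\oneT K_\theta=-\oneT D_\theta . \]
All the processes $(D_\theta,K_\theta)$ have the same black-boxing, and the two normal forms include into those at $\theta=0$ and $\theta=1$. Since $[0,1]$ is connected, it suffices to map all those with $\theta$ near a given $\theta_0$ to a single process with this black-boxing.

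Choose a matrix $L$ with at least one row, whose rows span $V$ and sum to zero. Let $m$ be $|B|$ plus its number of rows. For small $\epsilon>0$ put
\[ \begin{pmatrix}\widetilde D\\ \widetilde K\end{pmatrix}=\begin{pmatrix}D_{\theta_0}\\ \epsilon L\end{pmatrix}+\frac1m\one\kappa_{\theta_0},\qquad
E_\theta=\begin{pmatrix}\widetilde D-D_\theta\\ \widetilde K\end{pmatrix}-\frac1m\one\kappa_\theta . \]
The rows of $E_\theta$ lie in $V$ and sum to zero, and $E_\theta$ is small when $\epsilon$ and $|\theta-\theta_0|$ are. Since $K_\theta$ has constant row space $V$, its Moore--Penrose inverse $K_\theta^+$ is continuous in $\theta$, and $E_\theta K_\theta^+K_\theta=E_\theta$. So
\[ R_\theta=\tfrac1m\one\oneT+E_\theta K_\theta^+ \]
is stochastic, and $R_\theta K_\theta=\binom{\widetilde D-D_\theta}{\widetilde K}$.

It follows that $(\widetilde D,\widetilde K)$ is a process. It receives a globular 2-morphism from $(D_\theta,K_\theta)$ in which $P$ and $Q$ are the identity on $B$, while $P=0$ and $Q=R_\theta$ on the interior. Finally, the rows of $\widetilde K$ span $V$ and the rows of $\widetilde D-D$ lie in $V$, so its black-boxing is $\st(M)$.
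\end{proof}

\end{document}
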